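# Fibrations of mapping groupoids for fully weak ω-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araújo proved that restriction along a finite inclusion of presentations is a fibration of mapping 4-groupoids when the target is a strict 4-category. We prove this for the fully weak $n$-categories of Batanin and Leinster, for every $n\le\omega$, for arbitrary inclusions, and in relative form. The main step is the construction of the folk model structure on weak $\omega$-categories.

## 1. Introduction

### Previous results

Araújo [Ar] proved the following. If $C$ is a strict 4-category and a presentation $Q$ is obtained from $P$ by adding finitely many cells, then $\mathrm{Map}(Q,C)\to\mathrm{Map}(P,C)$ is a fibration of strict 4-groupoids. This means that a cell lifts whenever a lift of its source is given.

The strict case is now known in all dimensions. Ara and Lucas [AL] proved that the folk model structure of [LMW] is monoidal for the Gray tensor product. Fujii, Hoshino and Maehara [FHM3] proved that its fibrations are the functors that lift equivalences. By the argument sketched in [Ar], these results give the theorem for strict $n$-categories, all $n\le\omega$, and arbitrary inclusions.

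Much less is known without strictness.

* Lack constructed model structures for bicategories and Gray-categories [La1, La2]. Bourke and Lobbia [BL] studied the homotopy theory of internal homs of Gray-categories.
* For weak $\omega$-categories, [FHM1, FHM2, FHM3] develop equivalences, prove two-out-of-three for weak equivalences, and characterise fibrations by a lifting property; see also [BCM]. The papers [FHM2, FHM3] name a model structure, or even a left semi-model structure, as their goal. To my knowledge neither has been constructed.
* For Grothendieck $\infty$-groupoids, where all cells are invertible by definition, the preprint [OAI] proves Henry's pushout conjecture [He] and obtains a left semi-model structure.

### New results

Weak $\omega$-categories are those of Batanin and Leinster [Ba, Le]. A *weak $n$-category* is one whose cells above dimension $n$ are identities. It is a *groupoid* if all its cells of positive dimension are equivalences. A *fibration* is a strict functor that lifts every equivalence, given a lift of its source. Between groupoids this is Araújo's notion.

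A *presentation*, or computad, is a weak $\omega$-category built by freely attaching cells in order of dimension. When the target is an $n$-category, generators of dimension $n+1$ act as relations, as in [Ar].

**Theorem A.** *There are globular sets $\mathrm{Map}(Q,C)$, functorial in the weak $\omega$-categories $Q$ and $C$, whose 0-cells are the strict functors $Q\to C$. For any inclusion of presentations $i:P\to Q$, finite or not, the following hold.*

1. *For $k\ge1$, a $k$-cell of $\mathrm{Map}(Q,C)$ with given source and target assigns to each generating $j$-cell of $Q$ one equivalence $(j+k)$-cell of $C$, with chosen invertibility data. The boundary of this component is determined by the source, the target and the lower components.*
2. *$\mathrm{Map}(P,C)$ and $\mathrm{Map}(Q,C)$ admit weak $\omega$-groupoid structures, natural in $C$, for which restriction is a strict functor. They are weak $n$-groupoids if $C$ is a weak $n$-category, $n\geq 1$.*
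3. *The restriction $\mathrm{Map}(Q,C)\to\mathrm{Map}(P,C)$ is a fibration. More generally, for every fibration $f:C\to C'$,*
$$\mathrm{Map}(Q,C)\longrightarrow \mathrm{Map}(P,C)\times_{\mathrm{Map}(P,C')}\mathrm{Map}(Q,C')$$
*is a fibration of weak $\omega$-groupoids. It is a trivial fibration if $i$ or $f$ is a weak equivalence.*

The target may in particular be an algebra for any globular operad with a contraction. For strict $C$, Proposition 8.2 compares our construction with Araújo's.

**Theorem B.** *For $1\le n\le\omega$, weak $n$-categories and strict functors carry a cofibrantly generated Quillen model structure. Its weak equivalences are the $\omega$-weak equivalences of [FHM2], and its fibrations are those defined above.*

### Method

We use the cylinder shapes of [LMW], which Lanari [Lan] studied for weak groupoids. The outer induction follows [OAI]: cut off at a finite dimension, then descend through cylinders that are constant below a given level.

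For groupoids, the free equivalence is a globe and is contractible by definition. For categories its contractibility is the main difficulty. Section 6 overcomes it by unfolding diagrams that run back and forth along an equivalence into loop-free diagrams. A second new device, the tagging in Section 5, gives a full model structure rather than a semi-model structure.

## 2. Conventions and quoted results

Write $D_k$ for the $k$-globe. A globular map is a *trivial fibration* if it lifts against $\partial D_k\to D_k$ for all $k\ge0$.

Let $T$ and $L$ be the monads for strict and weak $\omega$-categories. An *algebra* is an $L$-algebra, and a *map* of algebras is a strict functor. Their category $\mathcal A$ is locally finitely presentable. A *cofibration* is a map with the left lifting property against trivial fibrations.

**Pasting schemes.** A pasting scheme is a globular set $A=[A_1,\dots,A_r]$, $r\ge0$. It has vertices $0,\dots,r$, with the suspension of the pasting scheme $A_l$ placed between $l-1$ and $l$. The hom $TA(i,j)$ is $\prod_{i<l\le j}TA_l$ for $i\le j$, and is empty otherwise. Induction gives:

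**(T)** In $TA$, every equivalence and every cell with equal source and target is an identity. Parallel $k$-cells are equal if $k\ge\dim A$.

**The monad $L$.** We use two facts; see [Le, §9.2], [Ch] and [DFMRV].

**(L1)** The monad morphism $L\to T$ is cartesian, and each $LG\to TG$ is a trivial fibration. A $k$-cell of $LG$ is thus an operation, whose arity is a pasting scheme of dimension $\le k$, together with a labelling of that arity in $G$.

**(L2)** $L$ is freely generated, dimension by dimension, by *basic operations* $\rho\in(LB)_k$, where $k\ge1$ and $B$ is a pasting scheme of dimension $\le k$. That is, an algebra structure on a globular set $X$ amounts to choosing, recursively in $k$, an arbitrary cell $\rho(a):(s\rho)(a)\to(t\rho)(a)$ for each basic $\rho$ and each $a:B\to X$. Maps of algebras are the globular maps preserving these choices.

**Equivalences.** Write $u*v$ for composition or whiskering, in diagrammatic order, along a cell of dimension $\min(\dim u,\dim v)-1$. Coinductively, $u:x\to y$ is an *equivalence* if there are $v:y\to x$ and equivalences $u*v\to1_x$ and $v*u\to1_y$. We then write $x\sim y$.

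A map $f:X\to Y$ is a *weak equivalence* if, for each $b:\partial D_k\to X$ and each cell $y$ with boundary $fb$, some $x$ with boundary $b$ has $fx\sim y$. Weak equivalences are clearly closed under retracts.

A *structure* on $u:x\to y$ consists coinductively of cells $v,w:y\to x$, cells $u*v\to1_x$ and $w*u\to1_y$, and structures on these last two cells. Structured $k$-cells are represented by an algebra $E_k$, obtained from $LD_k$ by attaching cells of dimension $\ge k$.

Facts (E1)–(E3) below are stated in [FHM3, §§2–3], building on [FHM1, FHM2]. Fact (E4) is the main theorem of [FHM2].

**(E1)** The relation $\sim$ is an equivalence relation preserved by maps, composition and whiskering. The $(k-1)$-cells and the $\sim$-classes of $k$-cells form a category. A $k$-cell is an equivalence exactly when its class is invertible.

**(E2)** Let $w$ be $\alpha*-$ or $-*\alpha$, for an equivalence $\alpha$ of dimension $\le k$. Suppose $w$ sends $k$-cells $s\to t$ to $k$-cells $s'\to t'$. Then $w$ preserves equivalences. Every $c:s'\to t'$ satisfies $c\sim w(v)$ for some $v:s\to t$, which is an equivalence if $c$ is.

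**(E3)** A cell admits a structure if and only if it is an equivalence.

**(E4)** Weak equivalences satisfy two-out-of-three.

A *whisker* is a composite of operations $w$ as in (E2). Whiskers also satisfy (E2).

**Cutoffs.** A globular set is *$N$-coskeletal* if every boundary $\partial D_k$ in it with $k>N$ has a unique filler. By (L1) and (L2), replacing the cells above dimension $N$ by unique fillers defines a reflection $\mathrm{cosk}_N:\mathcal A\to\mathcal A_N$ onto the $N$-coskeletal algebras. In particular, attaching cells of dimension $>N$ does not change cells of dimension $\le N$. Put $\mathcal A_\omega=\mathcal A$.

When working in $\mathcal A_N$ we use these conventions.

* Free algebras, the $E_k$, and colimits are replaced by their reflections.
* Globular sets and maps are constructed in dimensions $\le N$ and extended coskeletally.
* Only pasting schemes of dimension $\le N$ are used. For these, $TA\in\mathcal A_N$ by (T).

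Every cell above dimension $N$ is an equivalence with a unique structure. Sections 3–5 apply in $\mathcal A_N$ for every $N\le\omega$.

## 3. Lifting lemmas

An *$m$-fibration* is a map that lifts equivalences of dimension $>m$, given a lift of the source. A map is *$m$-anodyne* if it has the left lifting property against $m$-fibrations. We omit $m$ when $m=0$. Every $X\to1$ is a fibration, so $m$-anodyne maps have retractions.

The first lemma is a relative form of the division argument used in [Ar] and [FHM3].

**Lemma 3.1.** *Let $p:X\to Y$ be a $k$-fibration. Let $w$ be a whisker in $X$ sending $k$-cells $s\to t$ to $k$-cells $s'\to t'$, and write $w$ also for its image in $Y$. Let $c:s'\to t'$. Then any cell $v:ps\to pt$ with an equivalence $\theta:pc\to w(v)$ lifts to a cell $\bar v:s\to t$ with an equivalence $\bar\theta:c\to w(\bar v)$. The same holds with $\theta$ and $\bar\theta$ reversed.*

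*Proof.* By (E2), choose $v_0:s\to t$ and an equivalence $\theta_0:c\to w(v_0)$. By (E1), and (E2) in dimension $k+1$, there is an equivalence $\gamma:pv_0\to v$ with $p\theta_0*w(\gamma)\sim\theta$. Lift it to an equivalence $\bar\gamma:v_0\to\bar v$.

Then $\theta_1=\theta_0*w(\bar\gamma)$ is an equivalence with $p\theta_1\sim\theta$. Lifting a witness of this relation gives $\bar\theta\sim\theta_1$ over $\theta$.

In the reversed case, choose $\gamma$ with $w(\gamma)*\theta\sim p\theta_0$, and $\theta_1$ with $w(\bar\gamma)*\theta_1\sim\theta_0$. ∎

**Lemma 3.2.**

(a) *If $p$ is a $k$-fibration and $u$ is an equivalence $k$-cell, every structure on $pu$ lifts to one on $u$.*

(b) *The $m$-fibrations are the maps lifting against the source inclusions $J_m=\{LD_k\to E_{k+1}\mid k\ge m\}$.*

*Proof.* For (a), apply Lemma 3.1 to $u*-$ and $-*u$, with $c$ an identity. This lifts both inverses and both witnesses. The lifted witnesses are equivalences, so we can continue recursively. Part (b) follows from (a) and (E3). ∎

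So the $m$-anodyne maps are the retracts of relative $J_m$-cell complexes. They are bijective in dimensions $<m$.

**Lemma 3.3.**

(a) *A trivial fibration of algebras reflects equivalences, and is a fibration and a weak equivalence.*

(b) *An $m$-fibration that is a weak equivalence and is bijective in dimensions $<m$ is a trivial fibration.*

(c) *Let $A$ be a pasting scheme. A map to $TA$ is a weak equivalence if and only if it is a trivial fibration. Maps to $TA$ extend uniquely along anodyne maps.*

*Proof.* (a) Lift inverses and witnesses, and use coinduction. The other claims follow.

(b) In dimension $k\ge m$, find $x$ with the required boundary and $px\sim y$. Then lift the equivalence $px\to y$.

(c) By (T), every map to $TA$ is a fibration, so (a) and (b) apply. Also by (T), lifts against $J_0$ in $TA$ are unique. ∎

Call $q:X\to TA$ *$m$-thin* if parallel cells of dimension $\ge m$ with the same image are equivalent. A trivial fibration is $0$-thin, as one sees by lifting an identity.

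## 4. Cylinders

Fix $m\ge0$. We define a globular set $\Gamma_mX$ with globular maps $p_0,p_1:\Gamma_mX\to X$. Below dimension $m$ it equals $X$.

Let $k\ge m$, and let $x,y$ be $k$-cells with the same faces below dimension $m$. Write $x_j^-,x_j^+$ for the $j$-source and $j$-target, with $x_k^\pm=x$. A *$k$-cylinder* $U$ with ends $p_0U=x$ and $p_1U=y$ consists of structured equivalences
$$\alpha_j^\pm:\lambda_j(x_j^\pm)\to\mu_j(y_j^\pm)\qquad(m\le j\le k),\qquad \alpha_k^-=\alpha_k^+ .$$
Here $\lambda_m=\mu_m=\mathrm{id}$, and
$$\lambda_{j+1}(z)=\lambda_j(z)*\alpha_j^+,\qquad \mu_{j+1}(z)=\alpha_j^-*\mu_j(z).$$
This makes sense because $\lambda_{j+1}(x_{j+1}^\pm)$ and $\mu_{j+1}(y_{j+1}^\pm)$ all go from $\lambda_j(x_j^-)$ to $\mu_j(y_j^+)$. The source and target of $U$ keep $\alpha_{k-1}^-$ and $\alpha_{k-1}^+$ respectively, together with the lower data.

Thus a $k$-cylinder with prescribed boundary consists of $x$, $y$ and one structured equivalence $\lambda_k(x)\to\mu_k(y)$. The whiskers $\lambda_k,\mu_k$ depend only on the boundary. The functor $\Gamma_m$ is representable in each dimension, so it has a left adjoint $\mathrm{Cyl}_m$ from globular sets to algebras.

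**Lemma 4.1.**

(a) *For $k\ge m$ and either end, $LD_k\sqcup_{L\partial D_k}\mathrm{Cyl}_m\partial D_k\to\mathrm{Cyl}_mD_k$ is $k$-anodyne. For $k<m$ it is invertible. Hence $p_0$ and $p_1$ are trivial fibrations.*

(b) *Let $U$ be a $k$-cylinder from $x$ to $y$, with $k\ge m$. For equivalences $\xi:x\to x'$ and $\eta:y\to y'$, there is a $(k+1)$-cylinder with source $U$ and ends $\xi,\eta$.*

(c) *Any map $q:X\to TA$ identifies the two ends of a cylinder. Suppose $q$ is $m$-thin and $k\ge m$. Then every boundary $\partial D_k\to\Gamma_mX$ has a filler with any prescribed compatible ends $x,y$ satisfying $qx=qy$.*

(d) *There is a natural globular map $\delta:X\to\Gamma_mX$ with $p_0\delta=p_1\delta=\mathrm{id}$.*

*Proof.* (a) Apply Lemmas 3.1 and 3.2(a).

(b) Let $\alpha$ be the top cell of $U$. By (E1) and (E2), there is an equivalence $\alpha'$ with $\lambda_k(\xi)*\alpha'\sim\alpha*\mu_k(\eta)$. Choose structures on $\alpha'$ and on a witness.

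(c) The map $q$ sends equivalences to identities, so $q\lambda_k(x)=qx$ and $q\mu_k(y)=qy$. Both claims follow.

(d) By Yoneda it suffices to define $\delta$ on the top cell of each $LD_k$, inductively in $k$. Apply (c) to $LD_k\to TD_k$. ∎

## 5. Path objects

The following lemma is our tool for constructing algebra structures.

**Lemma 5.1.** *Let $R$ and $V$ be functors from a category $\mathcal S$ to globular sets and to algebras respectively. Let $p:R\to V$ be a natural globular map. Assume the following for every pasting scheme $B$.*

1. *There is a set of generic diagrams $g:B\to R(S_g)$: every $B\to R(S)$ equals $R(f)g$ for a unique $g$ and a unique $f:S_g\to S$.*
2. *For each generic $g$ and basic $\rho\in LB$, every lift to $R(S_g)$ of the boundary of $\rho(pg)$ extends to a lift of $\rho(pg)$.*

*Then the $R(S)$ have natural algebra structures for which $p$ is a map of algebras.*

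*Proof.* Use (L2) and induct on the dimension of $\rho$. The cells $(s\rho)(g)$ and $(t\rho)(g)$ are already defined and lift the boundary of $\rho(pg)$. Choose $\rho(g)$ by condition 2, and put $\rho(R(f)g)=R(f)\rho(g)$. Naturality in lower dimensions shows that this cell has the correct boundary. The new operation is natural and is preserved by $p$. ∎

For a globular subset $B'$ of a pasting scheme $B$, put
$$M_m(B,B')=\mathrm{Cyl}_mB\sqcup_{\mathrm{Cyl}_mB'}LB',$$
where $\mathrm{Cyl}_mB'\to LB'$ is induced by $\delta$. The 0-end $LB\to M_m(B,B')$ is $m$-anodyne by Lemma 4.1(a). Consider the statement

**H($m$):** every $m$-anodyne map in $\mathcal A_N$ is a weak equivalence.

**Proposition 5.2.** *H($m$) holds if and only if all the maps $LB\to M_m(B,B')$ are weak equivalences. In that case every diagonal factors in $\mathcal A_N$ as*
$$X\xrightarrow{\ \delta\ }\mathcal P_mX\xrightarrow{(p_0,p_1)}X\times X,$$
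*where $(p_0,p_1)$ is an $m$-fibration and $p_0,p_1$ are trivial fibrations.*

*Proof.* One implication is clear. Assume the maps $LB\to M_m(B,B')$ are weak equivalences. Then the extension $q:M_m(B,B')\to TB$ of $LB\to TB$ is a trivial fibration, by (E4) and Lemma 3.3(c).

*Tags.* Let $\Omega$ be the subobject classifier of globular sets. A $k$-cell of $\Omega$ is a globular subset of $D_k$, whose elements we call *tagged*. We make $\Omega$ an algebra using (L2). For basic $\rho$ and $B'\subseteq B$, let $\rho(B')$ have the prescribed boundary, with its top face tagged exactly when $B'=B$. By induction the boundary is fully tagged in that case, so this is well defined. The fully tagged cells form a subalgebra, and so do the cells with no tags.

A cell of $\mathcal P_mX$ is a cylinder $U:D_k\to\Gamma_mX$ together with a globular subset of $D_k$ on which $U=\delta p_0U$. The map $\mathcal P_mX\to\Gamma_mX$ is a trivial fibration, because a filler may be left untagged. Hence $p_0,p_1:\mathcal P_mX\to X$ are trivial fibrations.

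*Operations.* Apply Lemma 5.1 to $\mathcal P_mX\to X\times X\times\Omega$. There is one generic diagram for each $B'\subseteq B$, with $X=M_m(B,B')$. Let $\rho\in(LB)_k$ be basic.

* If $B'=B$, the boundary is $(\delta s\rho,\delta t\rho)$, and the fully tagged cell $\delta\rho$ fills it.
* If $B'\ne B$, we need any cylinder with the given boundary joining the values of $\rho$ at the two ends. For $k<m$ the two ends coincide, since $\dim B\le k$. For $k\ge m$ the two values have the same image under $q$, so Lemma 4.1(c) applies.

So $\mathcal P_mX$ is an algebra. Its fully tagged cells form a subalgebra that $p_0$ maps bijectively onto $X$. The inverse is the required map $\delta$.

The map $(p_0,p_1)$ is an $m$-fibration by Lemma 4.1(b), since $p_0$ reflects equivalences.

*Proof of H($m$).* Let $i:X\to Y$ be $m$-anodyne, with retraction $r$. Lifting gives $h:Y\to\mathcal P_mY$ with $hi=\delta i$, $p_0h=ir$ and $p_1h=\mathrm{id}$. By (E4), $h$ and then $ir$ are weak equivalences. Since $i$ is a retract of $ir$, it is one too. ∎

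## 6. The inductive step

In this section fix $m\le N<\omega$, work in $\mathcal A_N$, and **assume H($m+1$)**.

Let $A$ be a pasting scheme. Form $Y$ from $LA$ by attaching, for each $m$-cell $x$ of $A$, a new $m$-cell $\tilde x$ and a structured equivalence $e_x:x\to\tilde x$. Let $q:Y\to TA$ extend $LA\to TA$.

**Proposition 6.1.** *The map $q:Y\to TA$ is a trivial fibration.*

Since $Y$ agrees with $LA$ below dimension $m$, the map $q$ lifts against $\partial D_k\to D_k$ for $k\le m$. This settles the case $m=N$. From now on assume $m<N$.

We will use the following observation.

**(∗)** A cofibration that is a weak equivalence and is bijective in dimensions $\le m$ is $(m+1)$-anodyne.

Indeed, factor it as an $(m+1)$-anodyne map followed by an $(m+1)$-fibration. The second factor is a trivial fibration by H($m+1$), (E4) and Lemma 3.3(b). Now use the retract argument.

### 6.1 Coherent strings of equivalences

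For a nonempty finite linear order $I$, let $\Sigma I$ be the string of composable $(m+1)$-cells whose $m$-cells, called *vertices*, are indexed by $I$. Let $\Sigma^\circ I$ be its $m$-skeleton. Both $L\Sigma^\circ I$ and $T\Sigma I$ are functorial in monotone maps.

**Lemma 6.2.** *There is a natural factorisation $L\Sigma^\circ I\to O(I)\to T\Sigma I$, whose first map is bijective in dimensions $\le m$, with $O[0]=LD_m$. There is also a cell $e$ of $O[1]$ from vertex 0 to vertex 1. They have the following properties.*

(a) *The map $L\Sigma I\to O(I)$ given by the copies of $e$ on consecutive edges is $(m+1)$-anodyne.*

(b) *Let $u:x_0\to x_1$ be an equivalence $(m+1)$-cell of $X$. There are maps $O(I)\to X$, one for each $I$ and each function $\ell:I\to\{0,1\}$, natural in label-preserving monotone maps. They send the vertex $i$ to $x_{\ell(i)}$. For $I=[1]$ and $\ell=\mathrm{id}$, the cell $e$ goes to $u$.*

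*Proof.* Work under $L\partial D_m$. Take the Reedy factorisation [RV] of the cosimplicial map $L\Sigma^\circ[\bullet]\to T\Sigma[\bullet]$ for the weak factorisation system generated by $L\partial D_k\to LD_k$, $k>m$. In degree 0 attach nothing, which (L1) permits. In degree 1 begin by attaching $e$, over the generator of $T\Sigma[1]$ and over the identity in $O[0]$.

Each $O(I)\to T\Sigma I$ is a trivial fibration. Above dimension $m$ this holds by construction, and in the other dimensions by (L1).

Let $|-|$ be the colimit-preserving extension of $O$ to simplicial sets. It sends monomorphisms that are bijective on vertices to cofibrations that are bijective in dimensions $\le m$.

By (∗), the map $e:LD_{m+1}\to O[1]$ is $(m+1)$-anodyne. Hence so is $L\Sigma[r]\to|\mathrm{Sp}^r|$, where $\mathrm{Sp}^r\subseteq\Delta^r$ is the spine. By H($m+1$), (E4) and (∗), so is $|\mathrm{Sp}^r|\to O[r]$. This proves (a).

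Consider the monomorphisms $v$, bijective on vertices, for which $|v|$ is $(m+1)$-anodyne. This class is saturated and contains the spine inclusions. By H($m+1$), (E4) and (∗), if it contains $v$ and $v'v$ for a monomorphism $v'$, then it contains $v'$. Any such class contains the inner anodyne maps [JT, Lemma 3.5]. Therefore
$$\mathcal N=\mathrm{Hom}_{L\partial D_m/}(O[\bullet],X)$$
is a quasi-category, where $X$ lies under $L\partial D_m$ by the boundary of $x_0$.

An edge $h$ of $\mathcal N$ has an underlying cell $h(e)$. By (a), every $(m+1)$-cell between vertices underlies an edge. Degenerate edges have identities as underlying cells. Since $O[2]\to T\Sigma[2]$ is a trivial fibration, composition of edges agrees with $*$ up to $\sim$.

We claim that parallel edges $h,h'$ with $h(e)\sim h'(e)$ are homotopic. Proposition 5.2 provides $\mathcal P_{m+1}X$. A structured equivalence $h(e)\to h'(e)$ gives an $(m+1)$-cell of it with fully tagged boundary. By (a), this cell extends to $H:O[1]\to\mathcal P_{m+1}X$ over $(h,h')$.

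The edges $\delta h$, $H$ and a degenerate edge form a map $|\partial\Delta^2|\to\mathcal P_{m+1}X$. Under $p_0$ it becomes the boundary of the degenerate simplex $s_1h$. Lift this simplex along the trivial fibration $p_0$ and apply $p_1$. The result is a homotopy from $h$ to $h'$, proving the claim.

It follows that an edge with underlying cell $u$ is invertible in the homotopy category of $\mathcal N$. By Joyal's theorem [Jo], such an edge extends to a map from the nerve of the contractible groupoid on $\{0,1\}$. The simplices of that nerve are the pairs $(I,\ell)$, which gives (b). ∎

### 6.2 Unfolding a pasting diagram

Let $I=(I_x)_{x\in A_m}$ be a family of finite linear orders with least and greatest elements $\bot\ne\top$. Form a pasting scheme $A[I]$ by replacing each $m$-cell $x$ by the string $\Sigma I_x$, with vertices $(x,i)$. An old $(m+1)$-cell $x\to x'$ now goes from $(x,\top)$ to $(x',\bot)$. The *collapse* $TA[I]\to TA$ sends the inserted $(m+1)$-cells to identities.

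We say that $x\in A_m$ *occurs* in an $m$-cell of $TA$ or $LA$ if it labels an $m$-cell of its arity. It occurs at most once, by the description of the homs of $TA$. For $f:TB\to TA$ with $B$ a pasting scheme, put
$$B_x(f)=\{b\in B_m\mid x\text{ occurs in }f(b)\}.$$

**Lemma 6.3.**

(a) *The cells in $B_x(f)$ are parallel, so they inherit a linear order from $B$. Put $I_x(f)=\{\bot\}+B_x(f)+\{\top\}$.*

(b) *Let $g:TB'\to TB$ and $b'\in B'_x(fg)$. Exactly one element of $B_x(f)$ occurs in $g(b')$. This defines monotone maps $I_x(fg)\to I_x(f)$ that preserve $\bot,\top$ and are functorial in $g$.*

(c) *The map $f$ lifts along the collapse to $\hat f:TB\to TA[I(f)]$. For $b\in B_m$, the cell $\hat f(b)$ is $f(b)$ with each $x$ replaced by $(x,b)$.*

(d) *On $k$-cells with a fixed boundary, any collapse is injective for $k\ge m+1$ and bijective for $k\ge m+2$.*

*Proof.* Write $A=[A_1,\dots,A_r]$ and $B=[B_1,\dots,B_s]$. A map $f$ consists of a monotone map on vertices and maps $f_{il}:TB_i\to TA_l$ for $f(i-1)<l\le f(i)$. These compose componentwise; this is the wreath product description of [Be]. For each $l$ there is at most one such $i$. We induct on $m$.

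For $m=0$, the set $B_x(f)$ is the fibre $f^{-1}(x)$, which gives (a) and (b). The collapse maps each nonempty hom isomorphically, which gives (d). The assignment $b\mapsto(f(b),b)$ is monotone for the lexicographic order, which gives (c).

For $m>0$, write $x=(l,x')$ with $x'\in(A_l)_{m-1}$. Then $B_x(f)=\{i\}\times(B_i)_{x'}(f_{il})$ if the index $i$ above exists, and $B_x(f)$ is empty otherwise. The collapse is the identity on objects and a product of collapses on each hom. All four claims follow from the inductive hypothesis. ∎

### 6.3 Proof of Proposition 6.1

Put $Z=\mathrm{cosk}_mY\times_{\mathrm{cosk}_mTA}TA$. The map $Y\to Z$ is bijective in dimensions $\le m$, and the projection $q:Z\to TA$ is a trivial fibration. We will construct a trivial fibration $R\to Z$ such that $Y$ is a retract of $R$ over $TA$.

In dimensions $\le m$, the algebras $Y$ and $Z$ are free on $A$ with its $m$-cells doubled. By (L1), an $m$-cell of $Z$ is therefore an $m$-cell of $LA$ together with a choice of $x$ or $\tilde x$ for each $x$ occurring in it.

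**Step 1: an algebra $K(a)$ for each diagram in $Z$.** Let $\mathcal D$ be the category of maps $a:LB\to Z$, with $B$ a pasting scheme. Its morphisms are all maps $LB'\to LB$ over $Z$. The map $qa$ induces $f:TB\to TA$, and we put $I(a)=I(f)$.

Define $K(a)$ from $LA[I(a)]$ by pushing out along $L\Sigma I_x(a)\to O(I_x(a))$ for all $x$. By Lemma 6.2(a), the map $LA[I(a)]\to K(a)$ is $(m+1)$-anodyne.

Equivalently, let $A^\circ$ be $A$ with each $m$-cell $x$ split into $(x,\bot)$ and $(x,\top)$, with nothing between them. Then $K(a)$ is $LA^\circ$ with each $O(I_x(a))$ glued in along its first and last vertices. By Lemma 6.3(b), this description makes $K$ a functor on $\mathcal D$.

Label $b\in B_x(f)$ by 0 if $x$ is chosen in $a(b)$, and by 1 if $\tilde x$ is. Label $\bot$ and $\top$ by 0. Morphisms of $\mathcal D$ preserve labels. Apply Lemma 6.2(b) to each $e_x$, and use the folding map $LA^\circ\to LA\subseteq Y$. This gives a cocone
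$$\kappa_a:K(a)\to Y.$$

**(†)** If $K(a)\to M$ is $(m+1)$-anodyne, the unique extension $M\to TA$ of $q\kappa_a$ is a trivial fibration $M\to TA[I(a)]$ followed by the collapse. In particular it is $(m+1)$-thin.

To see this, extend $LA[I(a)]\to TA[I(a)]$ to $M$. The extension is a trivial fibration by H($m+1$), (E4) and Lemma 3.3(c). The two resulting maps $M\to TA$ agree on $LA[I(a)]$ by (T), so they are equal. Thinness follows from Lemma 6.3(d).

**Step 2: lifting cells to $K(a)$.** We construct globular maps $\varphi_a:LB\to K(a)$, natural in $a\in\mathcal D$, such that:

* $q\kappa_a\varphi_a=qa$;
* in dimensions $\le m$, the map $\varphi_a$ preserves operations and $\kappa_a\varphi_a=a$.

In dimensions $\le m$ we have $K(a)=LA[I(a)]$, and it suffices to define $\varphi_a$ on generators $b\in B$. Put $\varphi_a(b)=a(b)$ if $\dim b<m$. If $\dim b=m$, replace each $x$ or $\tilde x$ in $a(b)$ by $(x,b)$.

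For naturality, take $g:LB'\to LB$ and $b'\in B'_m$. Both $K(g)\varphi_{ag}(b')$ and $\varphi_a(g(b'))$ arise from $ag(b')$ by replacing $x$ or $\tilde x$ with $(x,b)$, where $b$ is the element given by Lemma 6.3(b).

Now let $k>m$, and suppose $\varphi$ is defined below dimension $k$. View a $k$-cell $z$ of $Z$ as a map $z:LD_k\to Z$, and let $\tau$ be the top cell of $D_k$. Choose a cell
$$\varphi_z(\tau):\varphi_z(s\tau)\to\varphi_z(t\tau)$$
of $K(z)$ over $qz$. By (†), it suffices to find a cell with the corresponding boundary in $TA[I(z)]$. It exists by Lemma 6.3(c) if $k=m+1$, and by Lemma 6.3(d) if $k>m+1$.

For general $a$ and a $k$-cell $u:LD_k\to LB$, put $\varphi_a(u)=K(u)\varphi_{au}(\tau)$. This is natural and compatible with boundaries.

**Step 3: the algebra $R$.** Let $\mathcal S$ be the category of triples $S=(Z',X,\kappa')$. Here $Z'$ is an algebra over $Z$, $X$ is an algebra, and $\kappa'_a:K(a)\to X$ is a cocone indexed by the maps $a:LB\to Z'$. We write $a$ also for the composite to $Z$. Morphisms are pairs of maps, the first over $Z$, compatible with the cocones.

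Each triple has a globular map $\varphi:Z'\to X$, given by $\varphi(z)=\kappa'_z\varphi_z(\tau)$. Naturality gives $\varphi a=\kappa'_a\varphi_a$. Define
$$R(S)=\{(z,U)\in Z'\times\Gamma_{m+1}X\mid p_0U=\varphi(z)\},$$
and map it to $V(S)=Z'\times X$ by $(z,U)\mapsto(z,p_1U)$. We check the hypotheses of Lemma 5.1.

A diagram $B\to R(S)$ consists of a map $a:LB\to Z'$ and a map $M(a)\to X$ extending $\kappa'_a$, where
$$M(a)=K(a)\sqcup_{LB}\mathrm{Cyl}_{m+1}B.$$
This pushout uses the 0-end and the algebra map $LB\to K(a)$ generated by $\varphi_a|_B$. So the generic diagrams are indexed by the maps $a:LB\to Z$. The corresponding triple is $(LB,M(a))$, with the cocone $K(ag)\to K(a)\to M(a)$.

Let $\rho\in(LB)_k$ be basic, and let $\rho_1$ be its value at the 1-end of $M(a)$. We need a cylinder in $M(a)$, with given boundary, from $\varphi_a(\rho)$ to $\rho_1$.

* If $k\le m$, then $\dim B\le m$, so the two ends coincide. We have $\rho_1=\varphi_a(\rho)$ because $\varphi_a$ preserves operations in these dimensions.
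* If $k>m$, note that $K(a)\to M(a)$ is $(m+1)$-anodyne, so $M(a)\to TA$ is $(m+1)$-thin by (†). Both ends $B\to M(a)$ lie over $qa|_B$. Hence $\rho_1$ and $\varphi_a(\rho)$ both lie over $qa(\rho)$, and Lemma 4.1(c) gives the cylinder.

So $R=R(Z,Y,\kappa)$ is an algebra, with maps
$$Z\xleftarrow{\ \pi\ }R\xrightarrow{\ p\ }Y.$$
Both are bijective in dimensions $\le m$, and $q\pi=qp$ by Lemma 4.1(c). The map $\pi$ is a trivial fibration, being a pullback of $p_0$.

We claim that $p$ is an $(m+1)$-fibration. Let $(z,U)$ have dimension $k>m$, and let $\eta$ be an equivalence with source $p_1U$.

The cell $\varphi(1_z)$ is an equivalence. This is automatic if $k\ge N$. Otherwise it is the image of $\varphi_z(1_\tau)$, which is equivalent to an identity by (†).

Apply Lemma 4.1(b) with $\xi=\varphi(1_z)$. We obtain a cell of $R$ with source $(z,U)$ lying over $(1_z,\eta)$. It is an equivalence because $\pi$ reflects equivalences. This proves the claim.

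**Step 4: a section of $p$.** Let $z$ be a cell of $A$, viewed in $Z$. All labels in $I(z)$ are 0, so each $O(I_x(z))\to Y$ factors through $O[0]=LD_m\to LA$. Thus $\varphi$ restricts to a globular map $A\to LA$ over $TA$. It agrees with the inclusion in dimensions $\le m$.

Apply Lemma 4.1(c) in $LA$, cell by cell, to get compatible cylinders from $\varphi(z)$ to $z$. They define a map $\sigma:LA\to R$ such that $p\sigma$ is the inclusion.

Next let $z$ be the image of $e_x$ in $Z$. Then $I_x(z)=\{\bot<s\tau<t\tau<\top\}$, with labels $0,0,1,0$. In $K(z)$, the cell $\varphi_z(\tau)$ is parallel to the copy of $e$ on the middle edge, and both lie over $1_x$. They are equivalent by (†). Applying $\kappa_z$ gives $\varphi(z)\sim e_x$.

A structured witness $U$ of this relation is a cylinder, so $(z,U)$ is a cell of $R$ over $e_x$ with source $\sigma(x)$. It is an equivalence because $z$ is one. By Lemma 3.2(a), the given structure on $e_x$ lifts to it.

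Hence $\sigma$ extends to a section $Y\to R$ of $p$. So $q:Y\to TA$ is a retract of the trivial fibration $q\pi$. ∎

## 7. Proof of Theorem B

**H(0) holds for finite $N$.** The statement H($N+1$) is trivial, since the maps of $J_{N+1}$ are invertible in $\mathcal A_N$.

Assume H($m+1$) with $m\le N$, and let $B'\subseteq B$. Add the cells of $B\setminus B'$ in order of dimension and apply Lemma 4.1(a). This factors the 0-end as
$$LB\to Y'\to M_m(B,B').$$
The first map attaches $e_x$ for the $m$-cells $x\notin B'$. It is a retract of the map $LB\to Y$ of Section 6, with $A=B$, so it is a weak equivalence by Proposition 6.1. The second map is $(m+1)$-anodyne.

Proposition 5.2 now gives H($m$). Descending induction gives H(0).

**H(0) holds for $N=\omega$.** Let $M=M_0(B,B')$, formed in $\mathcal A$. For each finite $N\ge\dim B$, the reflection of $LB\to M$ is anodyne in $\mathcal A_N$. Hence $\mathrm{cosk}_NM\to TB$ is a trivial fibration.

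A lifting problem against $\partial D_k\to D_k$ involves only dimensions $\le k$. So $M\to TB$ is a trivial fibration, and $LB\to M$ is a weak equivalence. Apply Proposition 5.2.

**The model structure for $n=\omega$.** Take the maps $L\partial D_k\to LD_k$ as generating cofibrations and $J_0$ as generating trivial cofibrations.

* Weak equivalences satisfy two-out-of-three and are closed under retracts.
* Relative $J_0$-cell complexes are cofibrations, and they are weak equivalences by H(0).
* The trivial fibrations are exactly the fibrations that are weak equivalences, by Lemma 3.3.

Since $\mathcal A$ is locally presentable, these are the hypotheses of the recognition theorem [Ho, Theorem 2.1.19].

**Finite $n$.** Weak $n$-categories are defined in $\mathcal A$ by equations, so they form a locally presentable reflective subcategory. Use the reflections of the same generators. By the last paragraph of the proof of Proposition 5.2, it suffices to find path objects in this subcategory.

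For an $n$-category $X$, use $p_0$ to form the $n$-category
$$\bar{\mathcal P}=\mathrm{cosk}_{n-1}\mathcal P_0X\times_{\mathrm{cosk}_{n-1}X}X.$$
The map $\mathcal P_0X\to\bar{\mathcal P}$ is a trivial fibration because $p_0$ is.

Parallel $n$-cells of $\mathcal P_0X$ with the same $p_0$-image are equivalent, so they have the same $p_1$-image. Hence $(p_0,p_1)$ descends to $\bar{\mathcal P}$. The descended map is a fibration, since cells of $\bar{\mathcal P}$ lift to $\mathcal P_0X$. Its components are weak equivalences by (E4). ∎

In particular, the walking equivalence $E_1$ is contractible. The strict version of this statement is the main theorem of [HLOR].

## 8. Proof of Theorem A

We now work in $\mathcal A$. By Theorem B and Lemma 3.3(c), every anodyne extension of $LB$ has a trivial fibration to $TB$.

### 8.1 Higher transformations

A *shape* is a functor $W:\mathcal A\to\mathcal A$ such that each $C\mapsto(WC)_j$ is representable. For a globular set $G$, let $W_G$ represent $C\mapsto\mathrm{Hom}(G,WC)$. By the adjoint lifting theorem, every shape has a left adjoint.

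A natural transformation $W'\to W$ has *boundary maps*
$$W_{D_j}\sqcup_{W_{\partial D_j}}W'_{\partial D_j}\to W'_{D_j}.$$

Call $W'\to W$ *acyclic* if these are anodyne. Equivalently, $W'C\to WC\times_{WC'}W'C'$ is a trivial fibration for every fibration $C\to C'$. Acyclic transformations compose.

Call it *simple of degree $d$* if the $j$th boundary map attaches one structured equivalence $u_j\to v_j$ of dimension $j+d$. Call it moreover *balanced* if every map from the domain of that boundary map to any $TA$ identifies $u_j$ and $v_j$. By (T), this is automatic when $u_j$ and $v_j$ are equivalences. Both properties are stable under pullback.

**Lemma 8.1.** *Let $W\to\mathrm{Id}$ be acyclic, and let $W'\to W$ be simple of degree $d\ge1$ and balanced. There is a simple balanced $W''\to W'$ of degree $d+1$ such that $W''\to W$ is acyclic.*

*Proof.* We construct $W''_{D_j}$ by induction on $j$. The algebra
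$$\Lambda=W_{D_j}\sqcup_{W_{\partial D_j}}W''_{\partial D_j}$$
is an anodyne extension of $LD_j$. Its trivial fibration to $TD_j$ identifies the images of $u_j$ and $v_j$. So there is an equivalence $c:u_j\to v_j$ in $\Lambda$.

The algebra $W'_{D_j}\sqcup_{W'_{\partial D_j}}W''_{\partial D_j}$ is $\Lambda$ with a structured equivalence $\beta:u_j\to v_j$ attached. Define $W''_{D_j}$ by also attaching a structured equivalence $c\to\beta$.

The map $\Lambda\to W''_{D_j}$ is anodyne by Lemma 3.2. Given a lifting problem against a fibration, first lift $c\to\beta$ with its structure, then lift the structure on $\beta$.

Finally apply Lemma 5.1 to $W''\to W'$. The generic object $W''_B$ is an anodyne extension of $LB$. By (T), any two parallel equivalences in it have the same image in $TB$, so they are equivalent. This provides the required fillers. ∎

Put $C^{[0]}=C$. Let $C^{[1]}=\Gamma_0C$, with the algebra structure of the cells of $\mathcal P_0C$ that have no tags. Put
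$$C^{[\partial0]}=1,\qquad C^{[\partial k]}=C^{[k-1]}\times_{C^{[\partial(k-1)]}}C^{[k-1]}.$$
The map $C^{[1]}\to C^{[\partial1]}$ is simple of degree 1, and $p_0$ is acyclic by Lemma 4.1(a).

For $k\ge2$, the first projection $C^{[\partial k]}\to C^{[k-1]}$ is a pullback of $C^{[k-1]}\to C^{[\partial(k-1)]}$. So it is simple of degree $k-1$. It is balanced for $k>2$ by induction. For $k=2$ it is balanced by Lemma 4.1(c), because the two ends are already joined by the first cylinder.

Lemma 8.1 therefore defines $C^{[k]}$, with $(s,t):C^{[k]}\to C^{[\partial k]}$ simple of degree $k$ and $s:C^{[k]}\to C^{[k-1]}$ acyclic. Define
$$\mathrm{Map}(Q,C)_k=\mathrm{Hom}_{\mathcal A}(Q,C^{[k]}).$$

Part 1 of Theorem A follows from simplicity. For $k=1$ we obtain the usual components of a pseudonatural equivalence: $\alpha_x:Fx\to Gx$, then $\alpha_u:Fu*\alpha_y\to\alpha_x*Gu$, and so on.

Write $D_k\otimes-$ for the left adjoint of $(-)^{[k]}$, and extend by colimits to $G\otimes-$ for globular sets $G$. Let $P\to Q$ be a cofibration. By adjunction, simplicity and acyclicity respectively give
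$$(\partial D_k\otimes Q)\sqcup_{\partial D_k\otimes P}(D_k\otimes P)\to D_k\otimes Q\quad\text{is a cofibration},\tag{1}$$
$$(D_{k-1}\otimes Q)\sqcup_{D_{k-1}\otimes P}(D_k\otimes P)\to D_k\otimes Q\quad\text{is anodyne}.\tag{2}$$
In (2), $D_{k-1}\to D_k$ is the source inclusion.

### 8.2 The groupoid structures

**Constant transformations.** We construct acyclic maps of shapes $U_k\to U_{k-1}$ and natural maps $d_k:U_k\to(-)^{[k]}$. Start with $U_0=\mathrm{Id}$ and $d_0=\mathrm{id}$.

Given $d_{k-1}$, pull back $(-)^{[k]}\to(-)^{[\partial k]}$ along $(d_{k-1},d_{k-1})$. The result is simple and balanced over $U_{k-1}$; for $k=1$ this holds because the two ends coincide. Lemma 8.1 gives $U_k$ and $d_k$.

Each $U_kX\to U_{k-1}X$ is a trivial fibration. So we can lift the identity of $P$ successively to maps $P\to U_kP$, and then lift the identity of $Q$ compatibly. Composing with $d_k$ and transposing gives maps
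$$D_k\otimes P\to P,\qquad D_k\otimes Q\to Q.$$
They are identities for $k=0$ and are compatible with sources, targets and $i$.

**Operations.** Let $\mathcal S_Q$ be the category of maps $S\to Q$ equipped with chosen solutions to all lifting problems against $J_0$. Morphisms preserve the choices. The forgetful functor to $\mathcal A/Q$ has a left adjoint $F$ with anodyne unit, obtained by repeatedly adjoining the missing solutions [Ni]. That construction applies because anodyne maps are monic.

Put $R_Q(S)_k=\mathrm{Hom}_{/Q}(D_k\otimes Q,S)$. The functor $\mathrm{Hom}(B,R_Q(-))$ is represented by $F(B\otimes Q)$.

A pasting scheme $B$ is built from $D_0$ by pushouts of source inclusions. So $Q\to B\otimes Q$ is anodyne, by (2) for $\emptyset\to Q$. Hence the fibration $F(B\otimes Q)\to Q$ has an anodyne section and is a trivial fibration. The same holds for $P$.

By (1), $R_P(S)\to1$ is a trivial fibration whenever $S\to P$ is. So Lemma 5.1 with $V=1$ makes $R_P$ algebra-valued. Also by (1), the restriction
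$$R_Q(S)\to R_P(S\times_QP)$$
is a trivial fibration whenever $S\to Q$ is. A second application of Lemma 5.1 makes $R_Q$ algebra-valued, with restriction a map of algebras.

Every $k$-cell of $R_Q(S)$ is the image, under a map of algebras, of a cell of $R_Q(F(D_k\otimes Q))$. The latter algebra has a trivial fibration to 1, so its cells of positive dimension are equivalences. Hence $R_Q(S)$ is a groupoid, and likewise for $P$.

Fix retractions $E_{k+1}\to LD_k$. They make $C\times Q\to Q$ an object of $\mathcal S_Q$, naturally in $C$, whose pullback to $P$ is $C\times P$. Since $R_Q(C\times Q)=\mathrm{Map}(Q,C)$, this gives the structures in part 2.

**Truncation.** Let $C$ be an $n$-category and $k>n\ge1$. The cell $c\to\beta$ in Lemma 8.1 then has dimension $>n$, which forces $\beta=c$ in $C$. Also, an equivalence of dimension $\ge n$ in $C$ has a unique structure, by (E1). So $s:C^{[k]}\to C^{[k-1]}$ is bijective. Hence every $k$-cell of $\mathrm{Map}(Q,C)$ equals the identity on its source. This completes part 2.

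### 8.3 The fibration property

By adjunction and (2), the map in part 3 lifts against every source inclusion $D_{k-1}\to D_k$. Its domain is a groupoid, so it is a fibration.

Its codomain is a groupoid too. Given a cell $(u,v)$ of positive dimension, choose a structure on $u$ and send it to $\mathrm{Map}(P,C')$. By Lemma 3.2(a), it lifts to a structure on $v$ along the fibration $\mathrm{Map}(Q,C')\to\mathrm{Map}(P,C')$. So $(u,v)$ is an equivalence.

If $f$ is a trivial fibration, then (1) shows that the map in part 3 is one.

Finally, suppose $i$ is a weak equivalence. We show by induction on $k$ that the maps (1) are trivial cofibrations. For $k=0$ the map is $i$. For $k\geq 1$, the map (2) factors as a pushout of (1) for $k-1$, followed by (1) for $k$. So two-out-of-three completes the induction. By Theorem B, the maps (1) lift against $f$, and the map in part 3 is a trivial fibration. ∎

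### 8.4 Comparison with the strict construction

**Proposition 8.2.** *Let $Q$ be a presentation, $Q^{\mathrm{st}}$ its strict reflection, and $C$ a strict $\omega$-category. Then $\mathrm{Map}(Q,C)$ is joined by a span of trivial fibrations of globular sets to Araújo's mapping groupoid, the underlying groupoid of $\mathrm{Fun}^{\mathrm{oplax}}(Q^{\mathrm{st}},C)$.*

*Proof.* A *resolution* of an object $X$ is a Reedy cofibrant coglobular object with compatible weak equivalences to $X$. Any two resolutions map by Reedy trivial cofibrations to a third: factor the map from their coproduct to $X$. Mapping into a fibrant object then gives a span of trivial fibrations.

Strict reflection is left Quillen, by Theorem B and the description of folk fibrations in [FHM3]. So $(D_\bullet\otimes Q)^{\mathrm{st}}$ is a resolution of $Q^{\mathrm{st}}$, and mapping it into $C$ gives $\mathrm{Map}(Q,C)$.

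Let $\bar E^k$ be the strict $k$-globe with a structure attached to each generator of positive dimension. Each source inclusion $\bar E^{k-1}\to\bar E^k$ lifts against fibrations by Lemma 3.2, so $\bar E^\bullet$ is a resolution of the point. By [AL], its Gray tensor product with $Q^{\mathrm{st}}$ is a second resolution of $Q^{\mathrm{st}}$.

Mapping this resolution into $C$ gives $\mathrm{Hom}(\bar E^\bullet,\mathrm{Fun}^{\mathrm{oplax}}(Q^{\mathrm{st}},C))$. By (E3), forgetting the structures is a trivial fibration from this globular set onto the underlying groupoid. ∎
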